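\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\P{\mathbf{P}}
\def\Rea{\mathrm{Re}\,}
\def\diam{\mathrm{diam}\,}
\def\dist{\mathrm{dist}}
\def\eps{\varepsilon}
\def\head#1{\vspace{.2in}\noindent{\bf #1}\nopagebreak\vspace{.1in}\nopagebreak}
\def\state#1#2{\vspace{.1in}\noindent{\bf #1} {\em #2}\vspace{.1in}}
\title{Defects of Brody curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Brody curve in $\P^n$ and $q$ hyperplanes in general position, none of which contains the curve, we prove that $(q-n+1-\eps)T(r)\leq\sum N(r,a_j)+O(r)$ for every $\eps>0$. So $T(r)=O(r)$ as soon as the sum of the defects exceeds $n-1$; Eremenko obtained this for $n$ omitted hyperplanes. For $\eps=0$ the inequality holds with remainder $O(r^{2-\gamma})$, $\gamma>0$, but for every $n\geq2$ it can fail with remainder $O(r)$. This disproves a conjecture of da Costa and Duval.
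\end{abstract}

\head{Introduction}

Let $f:\C\to\P^n$ be a non-constant holomorphic curve, represented by entire functions $(f_0,\ldots,f_n)$ without common zeros. Put $\|f\|^2=\sum|f_j|^2$. The spherical derivative and the characteristic of $f$ are given by
$$\|f'\|^2=\|f\|^{-4}\sum_{i<j}|f_i'f_j-f_if_j'|^2,\qquad
T(r,f)=\int_0^r\frac{dt}{\pi t}\int_{|z|\leq t}\|f'\|^2dm,$$
where $dm$ is the area element. We study curves with
\begin{equation}\label{growth}
\|f'\|(z)=O(|z|^\sigma),\quad z\to\infty,\qquad\mbox{where }\sigma>-1.
\end{equation}
They satisfy $T(r,f)=O(r^{2\sigma+2})$. Those with $\sigma=0$ are the {\em Brody curves}. For a hypersurface $D$ not containing $f(\C)$, let $N(r,D)$ be the usual counting function, and let
$$\delta(D)=1-\limsup_{r\to\infty}\frac{N(r,D)}{T(r,f)\deg D}$$
be the defect.

Eremenko \cite{E} showed that a Brody curve which omits $n$ hyperplanes in general position has $T(r,f)=O(r)$. The case $n=1$ goes back to Clunie and Hayman \cite{CH}, and the extension to all $\sigma$ is due to Barrett and Eremenko \cite{BE}. Da Costa and Duval \cite{DD} conjectured a quantitative form of this theorem: for a Brody curve and hyperplanes $a_1,\ldots,a_q$ in general position, not containing the curve,
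\begin{equation}\label{conj}
(q-n+1)T(r,f)\leq\sum_{j=1}^qN(r,a_j)+O(r).
\end{equation}
The conjecture is stated for all $\sigma$, with remainder $O(r^{\sigma+1})$, in \cite{E2}. In \cite{DD} it is proved for $n=1$, and for $q=n$ when $n-1$ of the hyperplanes are omitted. In the general case the remainder obtained there is $o(r^2)$, which gives information only for curves of maximal growth. Le \cite{Le} extended this to hypersurfaces and all $\sigma$, with remainder $o(r^{2\sigma+2})$. Huynh and Chen \cite{HC} treated almost complex structures on $\P^2$, again with remainder $o(r^2)$.

We show that the conjecture is true with an arbitrarily small loss in the coefficient, and false without it.

\state{Theorem 1.}{Let $f:\C\to\P^n$ satisfy $(\ref{growth})$. Let $D_1,\ldots,D_q$, $q\geq n$, be hypersurfaces of degrees $d_j$ which do not contain $f(\C)$, and suppose that any $n$ of them have finite intersection. Then for every $\eps>0$
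\begin{equation}\label{main1}
(q-n+1-\eps)T(r,f)\leq\sum_{j=1}^q\frac{N(r,D_j)}{d_j}+O(r^{\sigma+1}).
\end{equation}
Moreover, there is $\gamma>0$, depending only on $n$, such that
\begin{equation}\label{main2}
(q-n+1)T(r,f)\leq\sum_{j=1}^q\frac{N(r,D_j)}{d_j}+O(r^{(2-\gamma)(\sigma+1)}).
\end{equation}
Both estimates hold as $r\to\infty$, with no exceptional set.}

Hyperplanes in general position satisfy the hypothesis. From (\ref{main1}) we get at once the following strengthening of the theorems of \cite{E,BE}.

\state{Corollary.}{Under the same assumptions, either $T(r,f)=O(r^{\sigma+1})$, or $\sum\delta(D_j)\leq n-1$.}

The number $n-1$ cannot be lowered, because \cite{E} contains a Brody curve of order two omitting $n-1$ hyperplanes. The curve $(1,e^z,\ldots,e^{nz})$ shows that for $\sigma=0$ the remainder in (\ref{main1}) cannot be replaced by $o(r)$. Finally, $\eps$ cannot be dropped.

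\state{Theorem 2.}{There is $d>1$ with the following property. For every $n\geq2$ there exist a linearly non-degenerate Brody curve $f:\C\to\P^n$, hyperplanes $a_1,\ldots,a_n$ in general position and $c>0$, such that $f$ omits $a_j$ for $3\leq j\leq n$, and
$$\sum_{j=1}^nN(r,a_j)\leq T(r,f)-cr^d\qquad\mbox{for all large }r.$$}

Since $N(r,a)\leq T(r,f)+O(1)$ for every hyperplane $a$, inequality (\ref{conj}) fails for all $q\geq n\geq2$. The curves $f(z^{\sigma+1})$ disprove the conjecture of \cite{E2} for every integer $\sigma\geq0$. Thus for $n\geq2$ the infimum of the exponents admissible in the remainder of (\ref{conj}) lies strictly between $1$ and $2$. We do not determine it, and our proofs give no explicit value of $\gamma$.

The use of Harnack's inequality in Lemma 1 and of limits of rescaled potentials comes from \cite{CH,E,DD}. Lemma 2 adapts the integral of $\log|\nabla g|$ used by Carleson and by Jones and Wolff \cite{JW} to estimate the dimension of harmonic measure. The iteration in Proposition 2 is modelled on Bourgain \cite{Bo}. Lemma 4 is a variant of the known approximation of subharmonic functions by matching moments, see \cite{LM}.

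\head{Preliminaries}

We write $B(a,r)$ for an open disc, $B(r)=B(0,r)$, and $\bar g(r)$ for the mean of $g$ over the circle $|z|=r$. The letters $C,c$ denote positive constants. For a compactly supported signed measure $\alpha$ with total variation $\|\alpha\|$ we put
$$U^\alpha(z)=\frac1{2\pi}\int\log|z-\zeta|\,d\alpha(\zeta),\qquad\mbox{so that }\Delta U^\alpha=\alpha.$$

We use two standard compactness facts. Let $\alpha_k\to\alpha$ weakly, with uniformly bounded supports and variations. First, $U^{\alpha_k}\to U^\alpha$ in $L^1_{\rm loc}$, and the same holds for the gradients. Second, suppose that $\alpha_k\geq0$, $v_k\geq0$ and $\Delta v_k=\alpha_k$ in a bounded domain. Then the harmonic functions $v_k-U^{\alpha_k}$ are uniformly bounded from below there, so a subsequence tends locally uniformly to a harmonic function or to $+\infty$.

We also need the following result on the Cauchy transform.

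\state{Theorem A.}{Every continuum $E\subset\C$ carries a positive measure $\omega$ such that $\omega(E)\geq c\,\diam E$, $\omega(B(z,t))\leq t$ for all $z$ and $t$, and
$$\omega\{|\nabla U^\alpha|>s\}\leq C\|\alpha\|/s,\qquad s>0,$$
for every compactly supported signed measure $\alpha$ with bounded density. The constants are absolute.}

Indeed, the analytic capacity of $E$ is at least $\diam E/4$. By Tolsa's theorem \cite{T1}, $E$ therefore carries a measure $\omega$ of linear growth and of mass at least $c\,\diam E$, for which the Cauchy transform has norm at most $1$ in $L^2(\omega)$. For such a measure, the Cauchy transform maps finite measures boundedly into weak $L^1(\omega)$. See \cite[Chapters 2, 4 and 6]{T2}.

Let $R\geq1$. Smooth functions $v_1,\ldots,v_n\geq0$ in $B(10R)$ will be called an {\em admissible system} if $0\leq\Delta v_j\leq1$, and $\Delta v_j=0$ outside the set
$$S=\{V\leq1\},\qquad\mbox{where }V=\min_jv_j.$$
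With such a system we associate
$$\nu_j=\Delta v_j\,dm,\quad\nu=(\min_j\Delta v_j)\,dm,\quad\tau=\sum_j\nu_j,\quad b(X)=\prod_j\nu_j(X)^{1/n}.$$
Then $\nu(X)\leq b(X)\leq\tau(X)$. By H\"older's inequality, the set function $b$ is superadditive.

If $v\geq0$ and $0\leq\Delta v\leq1$ in $B(x,2)$, then $v$ is a non-negative harmonic function minus a Green potential of bounded density. Hence
\begin{equation}\label{local}
v(z)+|\nabla v(z)|\leq C(1+v(x)),\qquad|z-x|\leq1.
\end{equation}

\state{Lemma 1.}{Suppose that $S$ meets $B(2R)$. Let $z\in B(2R)$ and $\rho=\dist(z,S)$. Then $V(z)\leq C(1+\rho)$. If $v_j(z)\leq AV(z)$, where $A\geq1$, then $|\nabla v_j(z)|\leq CA$.}

{\em Proof.} Take $x\in S$ with $|x-z|=\rho$, and $i$ with $v_i(x)\leq1$. For $\rho\leq1$ both assertions follow from (\ref{local}). For $\rho>1$ all $v_j$ are harmonic in $B(z,\rho)$. Let $z'\in[z,x]$ be the point with $|z'-x|=1$. Harnack's inequality and (\ref{local}) give $v_i(z)\leq2\rho v_i(z')\leq C\rho$, and then $|\nabla v_j(z)|\leq2v_j(z)/\rho\leq CA$.

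\state{Lemma 2.}{Let $v\geq0$ be smooth in $B(10R)$, $R\geq1$, with $0\leq\Delta v\leq1$, and put $\mu=\Delta v\,dm$. For $L\geq2$, let $F$ be the set of $x\in B(R)$ such that $v(x)\leq1$ and $\mu(B(x,t))\leq Lt$ for $0<t\leq6R$. Then
$$\mu(F)\leq CLR/\log L.$$}

{\em Proof.} We may assume that $F$ is not empty. Let $x\in F$. By Jensen's formula, the mean of $v$ over the circle $|z-x|=s$ is at most $1+Ls$ for $s\leq6R$. As $v$ is non-negative and subharmonic, $v(z)\leq3(1+2L|z-x|)$ for $|z-x|\leq3R$. Together with (\ref{local}) this gives, with an absolute constant $C_0\geq1$,
$$|\nabla v(x)|\leq C_0,\qquad v(z)\leq v(x)+C_0L|z-x|\quad\mbox{for }|z|\leq2R.$$
Put $L'=6C_0L$ and $A=L'R$. Then $v<A\log2$ for $|z|\leq2R$. So the function $v^*$, equal to $\max\{v,A\log(|z|/R)\}$ in $B(2R)$ and to $A\log(|z|/R)$ elsewhere, is subharmonic in $\C$. It does not exceed the $L'$-Lipschitz function
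$$\Phi(z)=\min\Big\{\inf_{x\in F}\big(v(x)+L'|z-x|\big),\ A\log\max(2,|z|/R)\Big\}.$$
Let $g$ be the largest subharmonic minorant of $\Phi$. It is $L'$-Lipschitz, because $g(z+h)-L'|h|$ is also a subharmonic minorant for each $h$. From $v^*\leq g\leq\Phi$ we see that $g\geq v$ in $B(R)$, that $g=v$ on $F$, and that $g=A\log(|z|/R)$ for $|z|\geq2R$.

Let $g_\delta$ be the convolution of $g$ with a smooth radial probability density supported in $B(\delta)$, $\delta<1$. Put $p=|\nabla g_\delta|\leq L'$. Where $p>0$ we have
$$\mathrm{div}\big(\log(p/L')\nabla g_\delta\big)=\Delta g_\delta\log(p/L')+\Delta g_\delta-\kappa p,$$
and here $\kappa=\mathrm{div}(\nabla g_\delta/p)$ is the curvature of the level line. By the maximum principle, the components of $\{g_\delta<s\}$ are simply connected. So for a regular value $s$, each of them contributes $2\pi$ to the integral of $\kappa$ over $\{g_\delta=s\}$. Sard's theorem and the coarea formula now give $\int_{B(3R)}\kappa p\,dm\geq0$. Integrating the identity over $B(3R)$, we obtain
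\begin{equation}\label{entropy}
\int_{B(3R)}\Delta g_\delta\,\log(L'/p)\,dm\leq2\pi A(1+\log3).
\end{equation}
To justify the integration, replace $p$ by $(p^2+\eta^2)^{1/2}$ under the logarithm and let $\eta\to0$. Note that $\kappa p$ is bounded, and that $\Delta g_\delta=0$ almost everywhere on $\{p=0\}$.

The integrand in (\ref{entropy}) is non-negative. At almost every $x\in F$, as $\delta\to0$, we have $\nabla g_\delta(x)\to\nabla g(x)$, and $\Delta g_\delta(x)$ tends to the density of the measure $\Delta g$ at $x$. Since $g-v$ has a minimum at $x$, we have $\nabla g(x)=\nabla v(x)$, and a comparison of circular means shows that this density is at least $\Delta v(x)$. By Fatou's lemma, $\mu(F)\log(6L)\leq2\pi A(1+\log3)$. The lemma follows.

\state{Lemma 3.}{Let $a_{jl}\geq0$, $1\leq j\leq k$, satisfy $\sum_la_{jl}\leq1$ for each $j$, and $\sum_l\prod_ja_{jl}^{1/k}\geq1-\delta$. Then for all $i,j$
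$$\sum_la_{jl}\geq1-k\delta,\qquad\sum_l|a_{il}-a_{jl}|\leq2\sqrt{k\delta}.$$}

{\em Proof.} For fixed $l$, the arithmetic mean of the $a_{jl}$ exceeds the geometric mean by at least $(\sqrt{a_{il}}-\sqrt{a_{jl}})^2/k$. Sum over $l$ and use the Cauchy--Schwarz inequality.

\head{Two estimates for admissible systems}

\state{Proposition 1.}{For every $\eps>0$ there is $C=C(n,\eps)$ such that every admissible system satisfies
$$\nu(B(R))\leq\eps\,\tau(B(10R))+CR.$$}

{\em Proof.} Put $M=\tau(B(10R))$ and extend $\tau$ by zero to $\C$. If the assertion fails for some $\eps$, there is a sequence of systems with
$$\nu(B(R))>\eps M,\qquad\Lambda:=M/R\to\infty.$$
We suppress the index of the sequence and pass to subsequences freely. Constants may depend on $n$ and $\eps$.

\vspace{.05in}
{\em Step 1. Sets of high density.} For $L\geq2$ put
$$t_L(x)=\max\{t\geq0:\tau(B(x,t))\geq Lt\},\qquad O_L=\bigcup_{x\in\C}B(x,4t_L(x)).$$
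The open sets $O_L$ decrease as $L$ increases. We have $\tau(B(x,s))\leq Ls$ for $s\geq t_L(x)$, with equality at $s=t_L(x)$. Let $P$ be a component of $O_L$. By Vitali's covering lemma there are disjoint discs $B(x_i,4t_i)\subset P$, $t_i=t_L(x_i)>0$, such that the discs $B(x_i,20t_i)$ cover $P$. Hence
\begin{equation}\label{vitali}
L\sum t_i\leq\tau(P)\leq20L\sum t_i,\qquad\diam P\leq40\,\tau(P)/L.
\end{equation}
Outside $O_L$ we have $t_L=0$. Since $\nu$ is carried by $S$ and $\nu\leq\nu_j$, Lemma 2 applied to each $v_j$ gives
\begin{equation}\label{outside}
\nu(B(R)\setminus O_L)\leq CLR/\log L.
\end{equation}

\vspace{.05in}
{\em Step 2. A component where the $\nu_j$ are nearly proportional.} Choose integers $K\to\infty$ so slowly that $K^{K+1}\leq\sqrt{\log\Lambda}$, and put $L_k=K^k\Lambda$ for $1\leq k\leq K+1$. Let $O^*$ be the union of the components of $O_{L_1}$ that meet $B(R)$. By (\ref{vitali}), $O^*\subset B(2R)$ for large $K$. Let ${\cal P}_k$ be the set of components of $O_{L_k}$ contained in $O^*$, and put $b_k=\sum_{P\in{\cal P}_k}b(P)$. For $L=L_{K+1}$ the right side of (\ref{outside}) is $o(M)$. Therefore
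$$M\geq b_1\geq\ldots\geq b_{K+1}\geq\eps M/2.$$
Fix $k\leq K$ with $b_k-b_{k+1}\leq M/K$. Below, $P'$ runs over the members of ${\cal P}_{k+1}$ contained in $P$. The sum over $P\in{\cal P}_k$ of the left side of
$$\tau(P)+K\Big(b(P)-\sum_{P'}b(P')\Big)\leq\frac4\eps\,b(P)$$
is at most $2M$, and the sum of the right side is at least $2M$. So this inequality holds for some $P\in{\cal P}_k$, which we now fix.

The numbers $c_j=\nu_j(P)/\tau(P)$ have sum $1$ and product at least $(\eps/4)^n$. Thus $(\eps/4)^n\leq c_j\leq1$. Put $\alpha_j=\nu_j/c_j-\tau$, so that $|\alpha_j|\leq C\tau$. Apply Lemma 3 to the numbers $\nu_j(P')/\nu_j(P)$, with $\delta=4/(\eps K)$. As $\tau(P')/\tau(P)$ is their convex combination with weights $c_j$, we get
$$|\alpha_j|\Big(P\setminus\bigcup P'\Big)+\sum_{P'}|\alpha_j(P')|=o(\tau(P)).$$
Consequently, on $P$,
$$\alpha_j=\beta_j+\sum_{P'}\alpha_{j,P'},\qquad\alpha_{j,P'}=\Big(\alpha_j-\frac{\alpha_j(P')}{\tau(P')}\,\tau\Big)\Big|_{P'}.$$
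Here $\|\beta_j\|=o(\tau(P))$, while $\alpha_{j,P'}$ has total mass zero and variation at most $C\tau(P')$. All these measures have bounded densities. Put $L=L_k$. By (\ref{vitali}), one of the Vitali discs $B(x,4t)\subset P$, $t=t_L(x)$, satisfies
$$\sum_j|\beta_j|(B(x,4t))=o(Lt).$$

\vspace{.05in}
{\em Step 3. Rescaling.} Put
$$\hat v_j(z)=\frac{v_j(x+tz)}{c_jLt},\qquad|z|<4.$$
Since $Lt=\tau(B(x,t))\leq n\pi t^2$, we have $t\to\infty$, and $S$ meets $B(x,t)$. By Lemma 1,
\begin{equation}\label{minzero}
0\leq\min_j\hat v_j\leq C/L\to0\quad\mbox{in }B(4).
\end{equation}
We transfer all sets and measures to the new coordinate and divide the measures by $Lt$, keeping their names. Now
$$\Delta\hat v_j=\tau+\alpha_j,\qquad\tau(B(1))=1,\qquad\tau(B(s))\leq s\quad(s\geq1),$$
and $\diam P'\leq40\,\tau(P')/K$ by (\ref{vitali}). From now on we keep only those $P'$ which meet $B(3)$. For them $\tau(P')\leq3+\diam P'$. So for large $K$ they have diameter less than $1$ and lie in $B(4)$, and
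\begin{equation}\label{small}
\sum\tau(P')\leq4,\qquad\sum\diam P'\leq160/K.
\end{equation}
Let $W$ be the union of $B(3)$ and these $P'$. Let $U$ and $p_j$ be the potentials of $\tau|_W$ and $\alpha_j|_W$. Then
$$\hat v_j=U+p_j+H_j\quad\mbox{in }B(3),$$
with harmonic $H_j$. We have $\alpha_j|_W=\beta_j|_W+\sum\alpha_{j,P'}$, and this tends to zero weakly. So $p_j\to0$ and $\nabla p_j\to0$ in $L^1_{\rm loc}$. We may assume that $U\to U_\infty$ in $L^1_{\rm loc}$, and that $H_j\to h_j$ locally uniformly, where $h_j$ is harmonic or identically $+\infty$. By (\ref{minzero}), $\min_jh_j=-U_\infty$ almost everywhere in $B(3)$. The measure $\Delta U_\infty$ has mass at least $1$ in the closed unit disc. Thus $\min_jh_j$ is finite and is not harmonic in $B(2)$.

\vspace{.05in}
{\em Step 4. A continuum on which two of the functions are minimal.} On a dense subset of $B(2)$, distinct functions among the $h_j$ take distinct values. No one of them is the smallest at all points of this subset. So there are a finite function $h$ among the $h_j$, and points $z_1,z_2\in B(2)$, such that for $J=\{j:h_j\equiv h\}$ the difference $h-\min_{j\notin J}h_j$ is negative at $z_1$ and positive at $z_2$.

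By Fubini's theorem we can fix a closed rectangle $\Pi\subset B(2)$ with two opposite sides so close to $z_1$ and $z_2$ that these signs persist on them, and such that all $p_j$ tend to zero uniformly on these two sides along a subsequence. The continuous function
$$\min_{j\in J}\hat v_j-\min_{j\notin J}\hat v_j$$
is then eventually negative on the first side and positive on the second. Hence its zero set contains a continuum $E\subset\Pi$ joining the other two sides. Let $\omega$ be the measure on $E$ given by Theorem A. Then $\omega(E)\geq c_0$, where $c_0>0$ is the same for all terms of the sequence.

\vspace{.05in}
{\em Step 5. The contradiction.} We claim that for every $s>0$
\begin{equation}\label{inmeasure}
\omega\{|p_j|+|\nabla p_j|>s\}\to0.
\end{equation}
For the potential of $\beta_j|_W$ this follows from $\|\beta_j|_W\|\to0$, Theorem A, and the bound $\int|\log|z-\zeta||\,d\omega(z)\leq C$ for $\zeta\in B(4)$. For each $P'$ choose $a\in P'$ and remove the disc $B(a,\sqrt K\,\diam P')$. By (\ref{small}), the removed discs have total $\omega$-measure at most $160/\sqrt K$. Since $\alpha_{j,P'}$ has mass zero, on the rest of $E$ its potential and the gradient of this potential are bounded by
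$$C\,\tau(P')\,\diam P'\,|z-a|^{-2}.$$
By the linear growth of $\omega$, the integral of this expression over the rest of $E$ is at most $C\tau(P')/\sqrt K$. Summing over $P'$, we obtain (\ref{inmeasure}).

Let $Z$ be the set of points of $\Pi$ where $h-h_j$ vanishes together with its gradient, for some $j\notin J$ with finite $h_j$. This set is finite. Cover it by fixed open discs, the sum of whose radii is less than $c_0/2$. By (\ref{inmeasure}), we can choose points $z\in E$ outside these discs so that $|p_j(z)|+|\nabla p_j(z)|\to0$ for all $j$.

As $z\in E$, there are $i\in J$ and $j\notin J$ with $\hat v_i(z)=\hat v_j(z)=\min_l\hat v_l(z)$. We may assume that $i,j$ are fixed and that $z\to z_\infty\notin Z$. At the point $x+tz$ we have $v_i,v_j\leq CV$, so Lemma 1 gives
$$|\nabla\hat v_i(z)|+|\nabla\hat v_j(z)|\leq C/L\to0.$$
Since $H_i-H_j=(\hat v_i-\hat v_j)-(p_i-p_j)$, both $H_i-H_j$ and its gradient tend to zero at $z$. Hence $h_j$ is finite and $z_\infty\in Z$. This contradiction proves the proposition.

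\state{Proposition 2.}{There are $C$ and $\gamma\in(0,1/2]$, depending only on $n$, such that every admissible system satisfies $\nu(B(R))\leq CR^{2-\gamma}$.}

{\em Proof.} We claim that there is an integer $K\geq2$, depending only on $n$, with the following property. If a square $Q\subset B(2R)$ of side $\ell$ satisfies $\min_j\nu_j(Q)\geq K\ell$, and $Q'$ runs over the $K^2$ equal squares into which $Q$ is divided, then
\begin{equation}\label{drop}
\sum_{Q'}b(Q')^{1/2}\leq(K-1)\,b(Q)^{1/2}.
\end{equation}
Note that such a square has $\ell\geq K$, because $\nu_j(Q)\leq\ell^2$.

Suppose that there is a counterexample for every $K$. Rescale $Q$ to the unit square, and put $\hat v_j=v_j/\nu_j(Q)$. Apply Lemma 3, with $k=2n$ and $\delta=1/K$, to the $n$ vectors $(\nu_j(Q')/\nu_j(Q))$ and $n$ copies of the constant vector $(K^{-2})$. It shows that each $\Delta\hat v_j$ tends weakly to the area measure on the square as $K\to\infty$. So along a subsequence, each $\hat v_j$ tends almost everywhere either to $+\infty$ or to a real analytic function with Laplacian $1$. By Lemma 1, $\min_j\hat v_j\leq C/K\to0$. Thus one of the analytic limits vanishes on a set of positive area, which is impossible. The claim is proved.

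Choose $\gamma\in(0,1/2]$ with $K^{1-\gamma}\geq K-1$. We show that
\begin{equation}\label{induct}
\nu(Q)\leq K^{1/2}\ell^{1-\gamma}b(Q)^{1/2}
\end{equation}
for all squares $Q\subset B(2R)$ of side $\ell\geq1$. If $\min_j\nu_j(Q)<K\ell$, this follows from $\nu(Q)\leq\min_j\nu_j(Q)\leq b(Q)$. Otherwise $\ell\geq K$, and (\ref{induct}) for the squares $Q'$ together with (\ref{drop}) gives (\ref{induct}) for $Q$. Induction on the integer part of $\log_K\ell$ proves (\ref{induct}). It remains to take $Q=[-R,R]^2$ and use $b(Q)\leq\ell^2$.

\head{Proof of Theorem 1}

Let $Y$ be the finite set of points that lie on at least $n$ of the $D_j$. We first flatten the Fubini--Study metric near $Y$. Represent the points of $Y$ by unit vectors $y$, and put $l_y(w)=\log(|\langle w,y\rangle|/\|w\|)$. Take $\eta>0$ so small that the sets $\{l_y\geq-2\eta\}\subset\P^n$ are disjoint. Let $\psi$ be a smooth convex function with $\psi(t)=\max(t,0)$ for $|t|\geq\eta/2$. The function
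$$\Psi(w)=\log\|w\|+\sum_{y\in Y}\psi(\eta+l_y(w))$$
is locally a regularized maximum of $\log\|w\|$ and $\eta+\log|\langle w,y\rangle|$. It is therefore smooth and plurisubharmonic on $\C^{n+1}\setminus\{0\}$, and pluriharmonic over a neighborhood of $Y$. Also $\Psi-\log\|w\|$ is a smooth function on $\P^n$. So $u=\Psi(f_0,\ldots,f_n)$ satisfies
$$0\leq\Delta u\leq C\|f'\|^2,\qquad T(r,f)=\bar u(r)+O(1).$$

Let $Q_j$ be a form of degree $d_j$ defining $D_j$, normalized so that
$$w_j:=u-d_j^{-1}\log|Q_j(f_0,\ldots,f_n)|\geq2.$$
Jensen's formula gives
\begin{equation}\label{fmt}
N(r,D_j)/d_j=T(r,f)-\bar w_j(r)+O(1).
\end{equation}
Where $\Delta u>0$, the point $f(z)$ lies outside a fixed neighborhood of $Y$. By compactness there is $A\geq1$ such that
\begin{equation}\label{vertex}
\min_{j\in I}w_j(z)\leq A\quad\mbox{whenever }\Delta u(z)>0\mbox{ and }|I|=n.
\end{equation}

Fix $r\geq2$; no constant below depends on $r$. We replace the $w_j$ by subharmonic minorants in $B(r)$. For small $\delta>0$, the smooth functions
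$$w_j^*=u-(2d_j)^{-1}\log(|Q_j(f_0,\ldots,f_n)|^2+\delta)$$
satisfy $1\leq w_j^*\leq w_j$ for $|z|\leq r$, $\bar w_j^*(r)\geq\bar w_j(r)-1$, and $\Delta w_j^*\leq\Delta u$. Let $\chi$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Consider the problem
$$\Delta v=\chi(v-w_j^*)\,\Delta u\quad\mbox{in }B(r),\qquad v=w_j^*\quad\mbox{on }\partial B(r).$$
It has the subsolution $0$ and the supersolution $w_j^*$. So it has a solution $v_j$ between them, smooth in the closed disc (see, for example, \cite[\S9.3]{Ev}). Thus
\begin{equation}\label{vj}
0\leq v_j\leq w_j,\qquad0\leq\Delta v_j\leq\Delta u.
\end{equation}
Put $G(z)=(2\pi)^{-1}\log(r/|z|)$. As $v_j(0)\leq\bar v_j(1)\leq\bar w_j(1)$, Jensen's formula yields
$$\bar w_j(r)\leq\int_{B(r)}G\Delta v_j\,dm+O(1),\qquad\int_{B(r)}G\Delta u\,dm=T(r,f)+O(1).$$
At each point, the $n-1$ largest of the numbers $\Delta v_j$ are at most $\Delta u$, and each of the others is the minimum over its own set $I$ of $n$ indices. Hence
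\begin{equation}\label{sum}
\sum_{j=1}^q\bar w_j(r)\leq(n-1)T(r,f)+\sum_{|I|=n}\int_{B(r)}G\min_{j\in I}\Delta v_j\,dm+O(1).
\end{equation}

Fix $I$. The disc $B(1)$ contributes $O(\log r)$ to the last integral. Put $s(a)=\min\{|a|,r-|a|\}/20$. Cover the annulus $1\leq|z|<r$ by discs $B(a,s(a))$ centered in it, such that the discs $B(a,s(a)/5)$ are disjoint. Then the discs $B(a,10s(a))\subset B(r)$ have bounded overlap. On each of them $|z|$, $s(z)$ and $G(z)$ are comparable to their values at $a$. On such a disc we also have $\Delta u\leq\lambda^2$, where $\lambda=C_1|a|^\sigma$ with a fixed $C_1$.

Put $R=\lambda s(a)$. If $R\geq1$, then by (\ref{vertex}) and (\ref{vj}) the functions $v_j(a+z/\lambda)/A$, $j\in I$, form an admissible system in $B(10R)$. Propositions 1 and 2 give
$$\int_{B(a,s(a))}\min_{j\in I}\Delta v_j\,dm\leq\min\Big\{n\eps\int_{B(a,10s(a))}\Delta u\,dm+C_\eps R,\ \ CR^{2-\gamma}\Big\}.$$
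For $R<1$ the same bound is trivial, because the left side is at most $\pi R^2$. We multiply by $G(a)$ and sum over the covering. For every $\beta>0$,
$$\sum_aG(a)\big(|a|^\sigma s(a)\big)^\beta\leq C\int_{B(r)}G(z)|z|^{\beta\sigma}s(z)^{\beta-2}dm=O(r^{\beta(\sigma+1)}).$$
Taking $\beta=1$ and $\beta=2-\gamma$, we find that each integral in (\ref{sum}) is at most $C\eps T(r,f)+O(r^{\sigma+1})$, with $C$ independent of $\eps$, and is also $O(r^{(2-\gamma)(\sigma+1)})$. In view of (\ref{fmt}), this proves (\ref{main1}) and (\ref{main2}).

\vspace{.1in}
{\em Remark.} Suppose that $f(\C)$ lies in a subvariety $X$, and that any $k$ of the $D_j$ have only finitely many common points in $X$. The same proof, with $Y\subset X$, gives (\ref{main1}) and (\ref{main2}) with $k$ in place of $n$.

\head{Example}

Here we prove Theorem 2. The curve will be close to one hyperplane on one side of a Koch curve, and close to another hyperplane on the other side. This lets us save one zero in every unit square that meets the Koch curve.

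By a square we now mean a closed square of the unit lattice, and $3Q$ is the concentric square of side $3$. Two squares are neighbors if they have a common point. A set is called {\em sparse} if it has a bounded number of points in each square.

\state{Lemma 4.}{Let ${\cal Q}$ be an infinite family of squares with connected union. Let $g$ be a continuous function in $\C$ with $(2\pi)^{-1}\Delta g=\sum_{Q\in{\cal Q}}\phi_Q$, where the $\phi_Q$ are uniformly bounded real functions, $\phi_Q=0$ outside $3Q$, and $\int\phi_Q\,dm\geq7$. Then for every sparse set $Z$ there is an entire function $F$, whose zero set $Z_F$ is sparse and lies at a positive distance from $Z$, such that
$$|F|\leq Ce^g,\qquad|F(z)|\geq c(\eta)e^{g(z)}\quad\mbox{if }\dist(z,Z_F)\geq\eta>0.$$
Every $Q\in{\cal Q}$ has a zero of $F$ within a bounded distance.}

{\em Proof.} There are numbers $t(Q,Q')=-t(Q',Q)\in[-1/2,1/2]$, defined for neighbors in ${\cal Q}$, such that all the numbers
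$$k_Q=\int\phi_Q\,dm+\sum_{Q'}t(Q,Q')$$
are integers. Indeed, regard these conditions as equations in $\R/\Z$. Any finite set of them can be satisfied, by sending the mass of each square involved along a chain of neighbors that leads out of this finite set. Compactness of a product of circles gives a solution of all of them.

Add $\frac12\sum_{Q'}t(Q,Q')1_{Q\cup Q'}$ to $\phi_Q$. This does not change $\sum\phi_Q$, and the integral of $\phi_Q$ becomes the bounded integer $k=k_Q\geq3$. Let $a$ be the center of $Q$, let $s_i=\int(\zeta-a)^i\phi_Q(\zeta)\,dm$, and put
$$P_Q(z)=(z-a)^k-s_1(z-a)^{k-1}+{\textstyle\frac12}(s_1^2-s_2)(z-a)^{k-2}+t_Q,\qquad|t_Q|\leq1.$$
The zeros of $P_Q$ lie in $B(a,C_0)$ for some fixed $C_0$. Choose $t_Q$ so that $|P_Q|\geq c$ at the boundedly many points of $Z\cap B(a,C_0+1)$. Then the zeros of $P_Q$ are uniformly separated from $Z$. By Newton's formulas, their moments of orders $0,1,2$ agree with those of $\phi_Q$. So the function
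$$e_Q(z)=\log|P_Q(z)|-\int\log|z-\zeta|\,\phi_Q(\zeta)\,dm$$
is $O(|z-a|^{-3})$ outside a fixed disc about $a$, and equals $\log|P_Q|+O(1)$ in that disc. Hence $\sum e_Q$ converges, and $g+\sum e_Q$ has as its Riesz measure the counting measure of the zeros of all $P_Q$. It therefore equals $\log|F|$ for an entire function $F$. Finally, $\log|F(z)|-g(z)$ differs by $O(1)$ from the sum of boundedly many terms $\log|P_Q(z)|$, taken over the squares near $z$. This gives both estimates.

\vspace{.1in}
{\em The Koch curve.} Let $\theta>0$ be small, and put
$$\lambda=2+2\cos\theta,\qquad d=\log4/\log\lambda\in(1,2).$$
Let $\Gamma_0$ be the Koch curve from $0$ to $1$ whose generator consists of four segments of length $1/\lambda$ with directions $0,\theta,-\theta,0$. Then $\Gamma_0\subset\lambda\Gamma_0$. Put
$$\Gamma=\bigcup_{k\geq0}\big(\lambda^k\Gamma_0\cup(-\lambda^k\Gamma_0)\big).$$
For each $k\in\Z$ the curve $\Gamma$ is a chain of arcs of order $k$, congruent to $\lambda^k\Gamma_0$. Each of them lies within $C\theta\lambda^k$ of its chord, and consecutive chords turn by at most $2\theta$.

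Given two points of the chain, let $k$ be the least order at which they lie on the same arc or on adjacent arcs. At order $k-1$ they lie on non-adjacent arcs among eight consecutive ones. So for small $\theta$ their distance is at least $\lambda^{k-1}/2$. Thus $\Gamma\cup\{\infty\}$ is a Jordan curve, and for $x\in\Gamma$ the set $\Gamma\cap B(x,\lambda^k/2)$ lies in three consecutive arcs of order $k$. Let $\Omega_1,\Omega_2$ be the components of $\C\setminus\Gamma$. For small $\theta$ we obtain the following properties.

(a) For $x\in\Gamma$ and $t>0$, the set $\Gamma\cap B(x,t)$ is within Hausdorff distance $C\theta t$ of a diameter of this disc. The two parts of the disc outside the corresponding strip lie in different $\Omega_j$.

(b) $\Gamma$ has zero area, and the number of squares meeting $\Gamma\cap B(r)$ is comparable to $r^d$ for $r\geq1$.

(c) $\Gamma\subset\{x+iy:|y|\leq|x|/10\}$.

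Let $\rho_j(z)$ be the conformal radius of $\Omega_j$ at $z$. By Koebe's theorem it lies between $\dist(z,\Gamma)$ and $4\,\dist(z,\Gamma)$. The quantity $\Delta\rho_j^2$ is invariant under similarities, and for a half-plane it equals $8$. Apply a similarity which sends $z$ to $i$ and a nearest point of $\Gamma$ to $0$. By (a), as $\theta\to0$ the resulting domains converge to the upper half-plane in the sense of Carath\'eodory, however $z$ is chosen. So the Riemann maps converge, together with their derivatives. Hence we can fix $\theta>0$ such that
$$7\leq\Delta\rho_j^2\leq9\quad\mbox{in }\Omega_j,\qquad j=1,2.$$
Put $v_j=A\rho_j^2$ in $\Omega_j$ and $v_j=0$ elsewhere, where $A$ is a large constant. These functions are continuous and subharmonic, and $v_1v_2=0$. In a disc of radius $t$ centered on $\Gamma$ we have $v_j=O(t^2)$, so by Jensen's formula the Riesz mass of such a disc is $O(t^2)$. As $\Gamma$ has zero area, it carries no Riesz mass. Thus $\Delta v_j$ is a bounded function.

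\vspace{.1in}
{\em The potentials.} Let $X$ be the union of the squares that meet $\Gamma$, and put
$$p(z)=\int_X\big(\log|1-z/\zeta|+\Rea(z/\zeta)\big)\,dm_\zeta.$$
Then $(2\pi)^{-1}\Delta p=1_X$. By (b), the standard estimate of canonical integrals of genus one, and Jensen's formula,
\begin{equation}\label{p}
p(z)\leq C(1+|z|)^d,\qquad\bar p(r)\geq cr^d\quad(r\geq2).
\end{equation}
Define
$$u_0=v_1+v_2-p+\Rea z^2,\qquad u_1=u_0-v_1,\qquad u_2=u_0-v_2.$$
Then $u_0=\max(u_1,u_2)$, and $\Delta u_0$ is bounded. For $|y|\leq|x|/2$ we have $\Rea z^2\geq3|z|^2/5$. Elsewhere $\dist(z,\Gamma)\geq|z|/4$ by (c), so $v_1+v_2\geq2|z|^2$ if $A\geq32$. By (\ref{p}),
\begin{equation}\label{below}
u_0(z)\geq|z|^2/2-C.
\end{equation}

Let ${\cal Q}_j$ be the family of squares that meet $\overline{\Omega}_j$. At each point, divide the density $(2\pi)^{-1}\Delta v_j$ equally among those $Q\in{\cal Q}_j$ for which $3Q$ contains this point. By (a), the area of $3Q\cap\Omega_j$ is bounded from below for $Q\in{\cal Q}_j$. So for large $A$ every $Q\in{\cal Q}_j$ receives mass at least $8$. A square that meets $\Gamma$ belongs to both families, and subtracting $p$ takes mass $1$ from it. Thus Lemma 4 applies to $u_1$ with the family ${\cal Q}_2$, to $u_2$ with ${\cal Q}_1$, and to $u_0$ with the family of all squares.

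\vspace{.1in}
{\em The curve.} Let $f_0$ be given by Lemma 4 for $u_0$ and $Z=\emptyset$. Let $f_1,f_2$ be given by it for $u_1,u_2$, with $Z$ the zero set of $f_0$. Put
$$f=(f_0,f_1,f_2,e^{3z},\ldots,e^{nz}),\qquad a_j=\{w_j=0\},\quad1\leq j\leq n,$$
the exponentials being absent when $n=2$. At any point $z$ we have $u_0(z)=u_j(z)$ for $j=1$ or $j=2$. The zeros of $f_0$ and $f_j$ are separated, so $z$ is at a definite distance from one of these two zero sets. Together with (\ref{below}) this gives
\begin{equation}\label{norm}
ce^{u_0}\leq\|f\|\leq Ce^{u_0}.
\end{equation}
Since $\Delta u_0$ is bounded, in every disc $B(a,1)$ we can write $u_0=\Rea\Phi+O(1)$ with a holomorphic $\Phi$, uniformly in $a$. In this disc the norm of the representation $e^{-\Phi}f$ lies between two positive constants. Cauchy's estimate now bounds $\|f'\|(a)$. So $f$ is a Brody curve.

It is linearly non-degenerate. Indeed, take zeros of $f_0$ in $\Omega_1$ whose distance from $\Gamma$ tends to infinity. At these points $|f_2|\geq ce^{u_0}$, while all the other coordinates are $o(e^{u_0})$. So a linear relation between the coordinates cannot involve $f_2$, and similarly it cannot involve $f_1$. It cannot involve $f_0$ either, because $f_0$ is not of exponential type by (\ref{below}). The remaining exponentials are linearly independent.

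Finally, (\ref{norm}) gives $T(r,f)=\bar u_0(r)+O(1)$. Jensen's formula gives $N(r,a_j)\leq\bar u_j(r)+O(1)$ for $j=1,2$, and the other $a_j$ are omitted. As $u_1+u_2-u_0=\Rea z^2-p$, we conclude that
$$\sum_{j=1}^nN(r,a_j)-T(r,f)\leq-\bar p(r)+O(1).$$
By (\ref{p}), this proves Theorem 2.

\end{document}
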